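# Optimal colouring beyond rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maffray, Penev and Vušković proved that the chromatic number of a ring is the largest chromatic number of a hyperhole in it, and they coloured rings in time $O(n^6)$. We obtain exact formulas and polynomial colouring algorithms for two larger classes. If all holes of $G$ have the same length $\ell\ge6$, then $\chi(G)=\lceil\chi_f(G)\rceil$. If $G$ is an even-hole-free normal Helly circular-arc graph, then $\chi(G)$ is determined by its cliques and the hyperholes that map homomorphically to it. Rings themselves can be coloured in linear time.

## 1. Introduction

Graphs are finite and simple, with $n$ vertices and $m$ edges. A *hole* is an induced cycle of length at least four. A graph is *$\ell$-holed* if all its holes have length $\ell$. A *prefix* of an ordered set is an initial segment, and *twins* are vertices with equal closed neighbourhoods.

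For $k\ge4$, a *$k$-ring* is a graph partitioned into nonempty ordered cliques $X_1,\dots,X_k$ (indices modulo $k$) with the following properties. Only consecutive cliques are joined by edges, and the neighbours of each vertex of $X_i$ in each of $X_{i-1},X_{i+1}$ form a nonempty prefix. A $k$-ring is a *$k$-hyperhole* if consecutive cliques are complete to each other.

A *normal Helly circular-arc graph* is the intersection graph of a family of arcs of a circle in which no three or fewer arcs cover the circle. Every $k$-ring is $k$-holed [1]. It is also a normal Helly circular-arc graph: mark $k$ points, and represent $X_i$ by nested arcs containing only the $i$th marked point.

An *$s$-fold colouring* gives each vertex a set of $s$ colours, with disjoint sets on adjacent vertices. For an integer $r$, the fractional chromatic number satisfies $\chi_f(G)\le r$ exactly when $G$ has an $s$-fold colouring with $rs$ colours for some $s$. We write $c(X)$ for the set of colours used by $c$ on $X$.

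### Previous results

Maffray, Penev and Vušković [8] proved that every ring $R$ satisfies
$$\chi(R)=\max\{\chi(H): H\text{ is an induced hyperhole of }R\}.$$
They compute $\chi(R)$ in time $O(n^3)$ and an optimal colouring in time $O(n^6)$. They also colour the class $\mathcal G_{\rm T}$ of [1] in time $O(n^7)$. I know of no faster algorithms.

Cook et al. [4] described all $\ell$-holed graphs for $\ell\ge7$. Rings are the simpler of their two basic classes. For even $\ell\ge6$, the $\ell$-holed graphs are perfect [3]. For odd $\ell\ge7$, Wang and Wu [13] proved the sharp bound $\chi\le\lceil\ell\omega/(\ell-1)\rceil$. I know of no earlier exact formula or polynomial colouring algorithm in the odd case.

Colouring circular-arc graphs is NP-hard [6]. It is polynomial for proper ones [10] and for perfect ones [2]. The equality $\chi=\lceil\chi_f\rceil$ is known for proper circular-arc graphs [9] and fuzzy circular interval graphs [5]. None of these tractable classes contains all odd rings.

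### New results

**Theorem 1.** *Let $\ell\ge6$. Every $\ell$-holed graph $G$ satisfies $\chi(G)=\lceil\chi_f(G)\rceil$. An optimal colouring can be found in time polynomial in $n$, independently of $\ell$.*

The new case is that of odd $\ell$. The class is closed under deleting vertices and adding twins, so the equality also holds for colouring with nonnegative integer vertex weights.

**Theorem 2.** *Let $G$ be an even-hole-free normal Helly circular-arc graph. Then $\chi(G)$ is the maximum of $\omega(G)$ and the numbers*
$$\left\lceil \frac{2|V(H)|}{k-1}\right\rceil,$$
*where $k\ge5$ is odd and $H$ is a $k$-hyperhole with a homomorphism to $G$. In particular, $\chi(G)=\lceil\chi_f(G)\rceil$. Given the arcs, an optimal colouring can be found in time $O(n^2\log n)$.*

These graphs may have holes of many lengths. By Tao's theorem that circular-arc graphs are chromatic-choosable [11], the formula also gives their list chromatic number.

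**Theorem 3.** *Given a ring, one can find an optimal colouring, and an induced hyperhole with the same chromatic number, in time $O(n+m)$. Graphs in $\mathcal G_{\rm T}$ can be optimally coloured in time $O(n(n+m))$.*

Section 6 shows that hyperholes do not suffice in Theorem 1, and that induced hyperholes do not suffice in Theorem 2. The proofs do not use the main theorem of [8].

Colouring consecutive cliques from opposite ends of the palette is an idea used in [8] for even rings and in [13]. We use a greedy version of it. Its analysis splits the colours into two classes, in the spirit of the zero–one principle for sorting networks.

## 2. A lemma on greedy colouring

Consider a graph whose vertices are linearly ordered and each have a sign $+$ or $-$. For a vertex $v$, let

- $S(v)$ consist of $v$ and its earlier neighbours of the same sign;
- $O(v)$ consist of its earlier neighbours of the opposite sign.

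The sets $S(v)$ and the empty set are called *stacks*. The graph is a *two-stack graph* if, for every $v$, the set $S(v)\cup O(v)$ is a clique, $O(v)$ is a stack, and every prefix of $S(v)$ is a stack.

A *ladder* $(X_0,\dots,X_h)$ is defined like a ring, but with the cliques arranged along a path. Ordering the cliques from $X_0$ to $X_h$ and giving them alternating signs makes it a two-stack graph.

Let $J$ be a two-stack graph and $r\ge\omega(J)$. Partition $\{1,\dots,r\}$ into palettes $D_+$ and $D_-$. Suppose a prefix $K$ of the vertex order is properly precoloured. Colour the other vertices in order. Each receives a colour absent from its earlier neighbours, taken from the palette of its own sign whenever possible. Some colour is always available because $r\ge\omega(J)$.

A vertex is *wrong* if its colour is outside the palette of its sign. Let $e(Y)$ be the number of wrong vertices in $Y$. For a nonempty stack $Y$, let $D(Y)$ be the palette of its sign. Call $Y$ *bad* if it contains a wrong vertex and some colour of $D(Y)$ does not occur on it.

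**Lemma 4.** *If $Y$ is bad, there are $k\ge0$ and vertices $v_0\in K$ and $v_1,\dots,v_k\notin K$ such that $v_k$ is the last wrong vertex of $Y$, and $v_{i-1}$ is the last wrong vertex of $O(v_i)$ for $1\le i\le k$. With $Y_i=S(v_i)$,*
$$e(Y)=e(Y_0)+\sum_{i=1}^k\bigl(|Y_i|-|D(Y_i)|\bigr).\tag{1}$$

*Proof.* We use induction on the position of the last wrong vertex $v$ of $Y$. We have $e(Y)=e(S(v))$. If $v\in K$, take $k=0$.

Otherwise no colour of $D(Y)$ was available for $v$. So each of these colours occurs exactly once on the clique $S(v)\cup O(v)$, and
$$|D(Y)|=|S(v)|-e(Y)+e(O(v)).$$
A colour of $D(Y)$ missing from $Y$ must occur on $O(v)$, necessarily on a wrong vertex. The colour of $v$ belongs to the palette of $O(v)$ and does not occur on $O(v)$. Hence $O(v)$ is bad. Apply induction to it and substitute in the displayed equation. ∎

Note that $Y_{i-1}$ is complete to $Y_i$, since $Y_{i-1}\subseteq O(v_i)$.

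## 3. Unrollings and rings

An *unrolling* of $G$ is a two-stack graph $J$ with four disjoint stacks $K_+,K_-,K'_+,K'_-$, possibly empty, such that:

- $K=K_+\cup K_-$ is a clique and a prefix of the order;
- $K_\sigma$ has sign $\sigma$, $K'_\sigma$ has sign $-\sigma$, and $|K_\sigma|=|K'_\sigma|$;
- the $t$th vertices of $K_\sigma$ and $K'_\sigma$ are nonadjacent, and identifying all such pairs gives $G$.

The identification is a homomorphism $J\to G$, so $\omega(J)\le\omega(G)$.

**Alternating greedy procedure.** Colour $K_-$ in order with $1,2,\dots$ and $K_+$ with $r,r-1,\dots$. Colour the remaining vertices in order. Give a positive vertex the smallest available colour in $\{1,\dots,r\}$ and a negative vertex the largest.

Each vertex takes time proportional to its degree plus one, so the procedure runs in linear time.

**Proposition 5.** *Let $J$ be an unrolling of $G$ and let $r\ge\omega(G)$. Either the procedure gives an $r$-colouring of $G$, or a hyperhole of odd length $q\ge5$ with more than $r(q-1)/2$ vertices maps homomorphically to $G$.*

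In the second case $\chi_f(G)>r$, since that hyperhole has stability number $(q-1)/2$.

*Proof.* Suppose that some identified pair receives different colours. Reversing both the signs and the order of the colours is a symmetry, so we may assume this happens in $K'_-$. Let $t$ be least such that the $t$th vertex of $K'_-$ does not receive colour $t$. Let $Y$ be the first $t$ vertices of $K'_-$.

The procedure follows the rule of Section 2 for $D_+=\{1,\dots,t\}$ and $D_-=\{t+1,\dots,r\}$. The positive stack $Y$ is bad, and only its last vertex is wrong. Lemma 4 gives stacks $Y_0,\dots,Y_k=Y$ of alternating signs, with $k\ge1$.

If $k$ is even, then $Y_0\subseteq K_+$, while $Y_k$ is identified with a subset of $K_-$. Their images are therefore complete to each other. By (1),
$$\sum_{i=0}^k|Y_i|\ge rk/2+1.$$

If $k$ is odd, then $Y_0$ is a prefix of $K_-$. Its last vertex is wrong, so $|Y_0|\le t$. The image of $Y_0$ thus lies in that of $Y_k$, and is complete to that of $Y_{k-1}$. Since $|Y_k|=|D(Y_k)|=t$, equation (1) gives
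$$\sum_{i=0}^{k-1}|Y_i|\ge r(k-1)/2+1.$$

In both cases we have a cyclic sequence of an odd number $q$ of nonempty cliques of $G$. Consecutive cliques are complete to each other, and their sizes sum to more than $r(q-1)/2$. The value $q=1$ would give a loop, and $q=3$ a clique larger than $r$. So $q\ge5$, and disjoint copies of these cliques form the required hyperhole. ∎

### Proof of Theorem 3

*Finding the cliques.* Let $v$ have maximum degree in the ring $R$, say $v\in X_i$. Then $N[v]=X_{i-1}\cup X_i\cup X_{i+1}$ and $X_i=\{w:N[w]\subseteq N[v]\}$. The two components of $R[N[v]\setminus X_i]$ are $X_{i-1}$ and $X_{i+1}$. Breadth-first search in $R-X_i$ from one of them gives all the other cliques. Bucket sorting by degree gives their orders. All this takes linear time.

Let $d_i(q)$ be the number of neighbours in $X_{i-1}$ of the $q$th vertex of $X_i$. Then $\omega=\max_{i,q}(q+d_i(q))$. Adding the first vertex of each remaining $X_j$ to a maximum clique gives an induced hyperhole. This is the required hyperhole whenever $\chi(R)=\omega$.

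*Even $k$.* As in [8], colour the $q$th vertex of $X_i$ with $q$ or $\omega+1-q$, according to the parity of $i$. This is proper because the positions of adjacent vertices in consecutive cliques sum to at most $\omega$.

*Odd $k$.* Let $M$ be the largest size of a hyperhole formed by nonempty prefixes of $X_1,\dots,X_k$. Put
$$r=\max\{\omega,\lceil 2M/(k-1)\rceil\}\le\lceil\chi_f(R)\rceil.$$
The ladder $(X_1,\dots,X_k,X_1')$, where $X_1'$ is a copy of $X_1$, is an unrolling with $K_-=X_1$ and $K_+=\emptyset$. For this unrolling, the cliques found in Proposition 5 are prefixes of $X_1,\dots,X_k$. The second outcome would therefore contradict the choice of $r$. So the procedure succeeds, and $\chi(R)=r=\lceil\chi_f(R)\rceil$. If $r>\omega$, a hyperhole attaining $M$ has chromatic number $r$.

To find such a hyperhole, number the cliques so that $X_1$ is smallest. For each length $p_1$ of the first prefix, set $g_1(p_1)=p_1$ and $g_1(p)=-\infty$ for $p\ne p_1$. Compute
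$$g_i(q)=q+\max_{p\le d_i(q)}g_{i-1}(p)\qquad(2\le i\le k).$$
The optimum for $p_1$ is $\max_{p\le d_1(p_1)}g_k(p)$. Using prefix maxima, each $p_1$ takes time $O(n)$. The total is $O(n|X_1|)=O(\sum_i|X_i|^2)=O(n+m)$.

*The class $\mathcal G_{\rm T}$.* This class is hereditary. Its members without clique cutsets are complete graphs, rings, and graphs obtained from $\overline{C_7}$ by adding twins [1]. Tarjan's algorithm [12] reduces colouring, in time $O(n(n+m))$, to at most $n$ induced subgraphs without clique cutsets.

A graph of the third kind is recognised in linear time from its seven twin classes. Its colour classes are single vertices, or pairs from cyclically consecutive twin classes. To maximise the number of pairs, try each number of pairs between the first two classes, and pair greedily along the remaining path of classes. Thus every piece takes linear time. ∎

## 4. Circular-arc graphs: proof of Theorem 2

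Use closed arcs with integer ends on $\mathbb R/L\mathbb Z$, where $L\le2n$. An inclusion-minimal cover of the circle by at least four arcs induces a hole. Hence:

$(*)$ *Every minimal cover of the circle has odd size, at least five.*

### Simplifying the model

Apply the following operations while possible, giving priority to the first.

1. Delete an arc consisting of one point. Its vertex is simplicial, so any colouring with at least $\omega(G)$ available colours extends back to it.
2. If no arc starts at $i$, contract $[i-1,i]$. If no arc ends at $i$, contract $[i,i+1]$. This changes neither the graph nor the covers.

There are $O(n)$ operations, each taking time $O(n)$. If no arcs remain, we are done. Otherwise all arcs have positive length, and every integer point is both a left end and a right end.

Lift the arcs to an $L$-periodic family of intervals $v=[\lambda(v),\rho(v)]$ on the line, still called arcs. Write $u\to v$ if
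$$\lambda(u)<\lambda(v)\le\rho(u)<\rho(v).$$
A *chain* is a sequence $x_0\to x_1\to\cdots$ in which only consecutive terms meet. It is *tight* if each term starts where the previous one ends. Every arc belongs to a two-way infinite tight chain, and every integer is a junction of such a chain.

**Claim A.** *Let $I=[i,j]$ be an arc or the union of two intersecting arcs. Let $x,y$ be arcs with $\lambda(x)<i\le\rho(x)$ and $\lambda(y)\le j<\rho(y)$. All chains from $x$ to $y$ whose inner terms lie in $I$ have lengths of the same parity.*

*Proof.* We may assume that $x$ and $y$ are disjoint, since otherwise there is at most one chain. No four arcs cover the circle, so $\rho(y)<\lambda(x)+L$. Put
$$I'=[j+1,\,i+L-1]\supseteq[\rho(y),\,\lambda(x)+L].$$

Follow a tight chain rightwards from $j+1$ for as long as it stays in $I'$, reaching a point $b$. Likewise go leftwards from $i+L-1$, reaching $a$. The next terms of these chains contain $[b,i+L]$ and $[j,a]$. If $b<a$, those two terms and $I$ give a cover by at most four arcs. Hence $a\le b$, and $I'$ is covered by arcs contained in it.

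Choose a minimal family $\mathcal C$ of these arcs covering $[\rho(y),\lambda(x)+L]$. Together with any chain as in the claim, $\mathcal C$ covers the circle. Each member of $\mathcal C$ has a private point in $(\rho(y),\lambda(x)+L)$, and each term of the chain has a private point in $(i-1,j+1)$. The cover is thus minimal, so it has odd size. ∎

**Claim B.** *There are no arcs with $u\to v\to w$ and $u\to w$.*

*Proof.* Suppose there are, and take a two-way infinite tight chain through $v$. Let $x'$ be its last term starting before $\lambda(u)$, and $y'$ its first term ending after $\rho(w)$. Let there be $\alpha$ terms strictly between $x'$ and $v$, and $\beta$ strictly between $v$ and $y'$. We apply Claim A with $I=u\cup w$.

Comparing this chain with $(x',u,w,y')$ shows that $\alpha+\beta+1$ is even. Now let $y$ be an arc starting at $\rho(w)$. Comparing $(x',\dots,v,w,y)$ with $(x',u,w,y)$ shows that $\alpha$ is even. By symmetry $\beta$ is even, a contradiction. ∎

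For an interval $I$, let $\mu(I)$ count the integers $i$ such that $[i,i+1]$ is an arc contained in $I$. This count is additive when $I$ is cut at integer points.

**Claim C.** *(a) $\mu(u)$ is odd for every arc $u$. (b) $\mu(u\cap v)$ is even whenever $u\to v$.*

*Proof.* We use induction on the length of the interval concerned, proving (a) before (b) for each length.

(a) Let $u=[i,j]$. The case $j=i+1$ is clear. Otherwise take a tight chain with a junction at $i+1$. Let
$$x,w_1,\dots,w_t,y$$
be its portion from the last term starting before $i$ to the first term ending after $j$. Then $x\to u\to y$, so $t\ge1$ by Claim B. Thus $(x,u,y)$ is a chain, and $t$ is odd by Claim A. The intervals $x\cap u,w_1,\dots,w_t,u\cap y$ subdivide $u$ and are all shorter than $u$. By induction, $\mu(u)\equiv t\pmod2$.

(b) We may assume that $u\cap v$ contains an arc of length one. Take a tight chain through that arc. Let $w_1,\dots,w_t$ be its terms inside $u\cap v$, so $t\ge1$. Let $x$ and $y$ be the preceding and following terms. Then $x\to v$ and $u\to y$. Claim B forces $x\subseteq u$ and $y\subseteq v$.

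Let $x'$ be the last term starting before $\lambda(u)$, and $y'$ the first term ending after $\rho(v)$. Let $\alpha\ge1$ be the number of steps from $x'$ to $x$, and $\beta\ge1$ the number from $y$ to $y'$. The following are chains with inner terms in $u\cup v$.

| Chain | Number of inner terms |
|---|---|
| $x',u,v,y'$ | $2$ |
| $x',\dots,x,v,y'$ | $\alpha+1$ |
| $x',u,y,\dots,y'$ | $\beta+1$ |
| $x',\dots,x,w_1,\dots,w_t,y,\dots,y'$ | $\alpha+t+\beta$ |

By Claim A, $\alpha$ and $\beta$ are odd and $t$ is even. The intervals $x\cap v,w_1,\dots,w_t,u\cap y$ subdivide $u\cap v$, and the first and last are shorter than $u\cap v$. By (a) and induction, $\mu(u\cap v)\equiv t\equiv0\pmod2$. ∎

### Constructing an unrolling

Give signs to the integers so that $i$ and $i+1$ differ exactly when $[i,i+1]$ is an arc. Give each arc the sign of its left end. If $u\to v$, then
$$\mu([\lambda(u),\lambda(v)])=\mu(u)-\mu(u\cap v)$$
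is odd, so $u$ and $v$ have opposite signs. Consequently, intersecting arcs of the same sign are nested.

A minimal cover lifts to $v_0\to\dots\to v_k=v_0+L$ with $k$ odd. Each period therefore contains an odd number of sign changes, and translation by $L$ reverses all signs.

Let $J$ be the intersection graph of the arcs meeting $[\frac12,L+\frac12]$. Order them by left end, breaking ties by decreasing length and then by a fixed order of $V(G)$. The earlier neighbours of $v$ are the earlier arcs containing $\lambda(v)$, so together with $v$ they form a clique. Every member of $S(w)$ contains $w$. Hence, if $w$ belongs to $S(v)$ or $O(v)$, the prefix of that set ending at $w$ is exactly $S(w)$. So $J$ is a two-stack graph.

Let $K_\sigma$ consist of the arcs of sign $\sigma$ containing $\frac12$, and let $K'_\sigma=K_\sigma+L$. These are stacks for the same reason. They make $J$ an unrolling of the simplified graph.

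Let $r$ be the maximum in Theorem 2. Then $r\le\lceil\chi_f(G)\rceil$, because a homomorphism $H\to G$ implies $\chi_f(H)\le\chi_f(G)$. Proposition 5 gives an $r$-colouring of the simplified graph, and this extends to $G$. The formula follows.

The procedure succeeds exactly when the number of colours is at least the chromatic number of the simplified graph. Binary search, followed by greedy colouring of the deleted vertices in reverse order, gives the stated running time. ∎

## 5. Graphs with all holes the same length

The main case consists of two trees joined by ladders. We first replace each ladder by conditions on its ends. We then satisfy all these conditions by bipartite matching.

### 5.1. Colouring a ladder

Let $(X_0,\dots,X_h)$ be a ladder with $h\ge2$ and clique number at most $r$. Call $X_0$ its *source* and $B=X_h$ its *target*. The sets $O(v)$ with $v\in X_1$ are its *visible sets*. They are prefixes of the source.

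Put $d_i=|B|$ if $h-i$ is even, and $d_i=r-|B|$ otherwise. For a visible set $P$, let
$$\gamma(P)=\min\sum_{i=1}^h\bigl(d_i-|S(v_i)|\bigr),$$
where the minimum is over paths $v_1\cdots v_h$ with $v_i\in X_i$ and $O(v_1)=P$. This is a shortest-path computation in an acyclic digraph. Put $\beta(P)=\gamma(P)$ for odd $h$, and $\beta(P)=|P|-\gamma(P)$ for even $h$.

**Lemma 6.** *(a) Every $s$-fold colouring $c$ of the ladder with $rs$ colours satisfies, for all visible $P$,*
$$|c(P)\cap c(B)|\ \begin{cases}\le s\beta(P)&\text{if $h$ is odd},\\ \ge s\beta(P)&\text{if $h$ is even}.\end{cases}\tag{2}$$
*(b) If an $r$-colouring of $X_0\cup B$ satisfies (2) with $s=1$, then it extends to the ladder after the colours within $B$ are suitably permuted.*

*Proof.* Let $D_i$ be $c(B)$ if $h-i$ is even, and its complement otherwise. Then $|D_i|=sd_i$. For both parities, (2) says that $|c(P)\setminus D_0|\le s\gamma(P)$.

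(a) Take a path attaining $\gamma(P)$. Put $Y_0=P$, $Y_i=S(v_i)$ for $i\ge1$, and $e_i=|c(Y_i)\setminus D_i|$. Counting colours of $D_i$ on the clique $Y_{i-1}\cup Y_i$ gives
$$e_{i-1}+s|Y_i|-e_i\le sd_i.$$
Sum over $i$ and use $e_h=0$.

(b) Uncolour $B$, and colour greedily as in Section 2, with $K=X_0$ and palette $D_i$ on $X_i$. Suppose $B$ gets a wrong vertex. Then $B$ is bad, since $|B|=|D_h|$. Lemma 4 gives a path $v_0\cdots v_h$ with $v_i\in X_i$. For $P=O(v_1)$ we have $e(P)=e(S(v_0))$, so
$$0<e(B)=e(P)-\sum_{i=1}^h\bigl(d_i-|S(v_i)|\bigr)\le e(P)-\gamma(P)\le0.$$
This is a contradiction. Hence $B$ receives exactly its original set of colours. ∎

### 5.2. Two trees joined by ladders

The *ancestor graph* of a rooted tree joins every vertex to all its proper ancestors. A *root path* is the vertex set of a path starting at the root, ordered from the root.

Take disjoint rooted trees $T_1,T_2$, each with a distinguished root path called its *spine*. Take a family of ladders, all with the same $h\ge2$. The source of each ladder is a root path of one tree, and its target is a subset of the other tree's spine, in any order. Targets are pairwise disjoint. The inner layers of a ladder are disjoint from the trees and from all other ladders. Let $G$ be the union of the ladders and the two ancestor graphs.

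A *branch* is a component $F$ of a tree with its spine deleted. Its *foot* $A_F$ is the set of its ancestors on the spine. Two vertices on the same spine are *alike* if every foot and every visible set contains both or neither. We call this structure a *tree system* for $G$ if:

- **(T1)** the vertices of each target are alike;
- **(T2)** for each branch $F$, all vertices in the targets of ladders whose sources meet $F$ are alike.

By a colouring of the trees we mean a colouring of their ancestor graphs. Redistributing colours among alike vertices keeps such a colouring proper. It also preserves the set of colours on every foot and every visible set.

**Proposition 7.** *Given a tree system for $G$ and an integer $r$ with $\chi_f(G)\le r\le n$, one can construct an $r$-colouring of $G$ in polynomial time.*

*Proof.* We have $r\ge\omega(G)$. Fix an $s$-fold colouring $f$ with $rs$ colours. We use $f$ only to prove that the construction succeeds.

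**Step 1: removing the ladders.** For each ladder, with target $B=\{b_1,\dots,b_t\}$, define $\pi(b_i)$ as follows.

- For odd $h$, it is the longest visible set $P$ of that ladder with $\beta(P)<i$.
- For even $h$, it is the shortest visible set $P$ of that ladder with $\beta(P)\ge i$.

If there is no such set, or if $b$ is in no target, $\pi(b)$ is undefined. An ordinary or $s$-fold colouring $c$ of the trees *obeys* $\pi$ if, whenever $\pi(b)$ is defined,
$$c(b)\cap c(\pi(b))=\emptyset\quad(h\text{ odd}),\qquad c(b)\subseteq c(\pi(b))\quad(h\text{ even}).$$

An ordinary colouring obeying $\pi$ satisfies (2). Indeed, for odd $h$, only the $b_i$ with $i\le\beta(P)$ can have colours in $c(P)$, and $\beta(P)\ge0$ by Lemma 6(a) applied to $f$. For even $h$, all the $b_i$ with $i\le\beta(P)$ have colours in $c(P)$, and $\beta(P)\le t$ for the same reason.

Lemma 6(b) then extends the colouring to the ladders one at a time. By (T1), permuting the colours in one target disturbs neither the trees nor the other ladders. So it suffices to find an $r$-colouring of the trees that obeys $\pi$.

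Restrict $f$ to the trees. For each ladder, list the $st$ colours of $f(B)$ so that $f(P)\cap f(B)$ is a prefix of the list for each of its visible sets $P$. This is possible because those sets are nested. Give $b_i$ the $i$th block of $s$ colours. By (T1) and (2), the resulting colouring, still called $f$, obeys $\pi$.

**Step 2: odd $h$.** Form $G'$ from the two ancestor graphs by joining each $b$ to all of $\pi(b)$, where defined. We need an $r$-colouring of $G'$. Since $f$ is an $s$-fold colouring of $G'$, we have $\omega(G')\le r$.

Delete the vertices outside the spines, deepest first. When $v$ is deleted, its neighbours are its ancestors and those vertices $b$ of the other spine with $v\in\pi(b)$. They form a clique, because each $\pi(b)$ is a root path.

What remains is the complement of a bipartite graph. By König's theorem, a maximum matching in that bipartite graph gives a colouring with at most $\omega(G')$ colours. Restore the deleted vertices in reverse order and colour them greedily.

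**Step 3: even $h$.** For each branch $F$, let $Z_F$ be the set of vertices $b$ such that $\pi(b)$ meets $F$. These sets are pairwise disjoint, and by (T2) each consists of alike vertices.

Form a bipartite graph by joining each $b\in Z_F$ to the vertices of $\pi(b)\cap F$. Compute a maximum matching $M_F$, and let $U_F$ be the set of unmatched vertices of $Z_F$. By the defect form of Hall's theorem, some $Z\subseteq Z_F$ satisfies
$$|Z|-|N(Z)|=|U_F|$$
in this bipartite graph. Since $f$ obeys $\pi$, the $s|Z|$ colours of $f(Z)$ lie in $f(A_F)\cup f(N(Z))$. So at least $s|U_F|$ colours of $f(Z_F)$ lie in $f(A_F)$. Redistribute the colours within $Z_F$ so that $f(U_F)\subseteq f(A_F)$.

Do this for every branch. Put $\pi'(b)=A_F$ for $b\in U_F$, leave $\pi'$ undefined on $Z_F\setminus U_F$, and let $\pi'=\pi$ elsewhere. Now $f$ obeys $\pi'$, and every value of $\pi'$ is contained in a spine.

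Add dummy vertices to each spine to bring its size to $r$. Distribute the colours missing from that spine among its dummies, $s$ to each. Call a pair $a,b$ from the two enlarged spines *allowed* if $a\in\pi'(b)$ whenever $\pi'(b)$ is defined, and $b\in\pi'(a)$ whenever $\pi'(a)$ is defined.

Each colour of $f$ occurs once on each enlarged spine, and so determines a pair. This pair is allowed because $f$ obeys $\pi'$. The $rs$ pairs form an $s$-regular bipartite multigraph, so the graph of allowed pairs has a perfect matching. Compute one, and give its $r$ pairs distinct colours. Discarding the dummies leaves an ordinary colouring $c$ of the spines that obeys $\pi'$.

Finally, colour each branch $F$ from the top down. If $M_F$ matches $v$ to $b$, and $c(b)$ occurs on no proper ancestor of $v$, give $v$ the colour $c(b)$. In every other case give $v$ any colour absent from its proper ancestors. One exists because $r\ge\omega(G)$.

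If $b$ is matched to $v$ in some $M_F$, then $c(b)$ occurs on $v$ or on an ancestor of $v$, and hence on $\pi(b)$. For every other $b$ with $\pi(b)$ defined, we have $\pi'(b)\subseteq\pi(b)$. Thus $c$ obeys $\pi$. ∎

### 5.3. Applying the structure theorem

Let $\ell=2h+1\ge7$. The main theorem of Cook et al. [4] says that an $\ell$-holed graph with no clique cutset and no universal vertex is a *blow-up of an $\ell$-cycle* or a *blow-up of an $\ell$-framework*.

A blow-up of an $\ell$-cycle is defined like a ring, except that neighbourhood prefixes may be empty. If some vertex has an empty prefix, the last vertex of its clique is simplicial. This gives a clique cutset or a universal vertex. So in the first case the graph is a ring.

For a blow-up $G$ of an $\ell$-framework, we need only the following facts from the definition and statement 1.1 in [4, Section 1]. There are integers $0\le p<k$ and disjoint rooted trees $T^a,T^b$, containing distinct vertices $a_0,\dots,a_k$ and $b_1,\dots,b_k$ respectively. For $1\le i\le k$ there is an $h$-vertex path $Q_i$ from $a_i$ to $b_i$. These paths are disjoint, and their interiors avoid the trees. Let $\Gamma$ be the union of the paths and the two ancestor graphs.

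- **(F1)** The root of $T^a$ is $a_0$, and $a_0,\dots,a_p$ lie in order on a root path. Its leaves are $a_{p+1},\dots,a_k$ and possibly $a_p$. The root of $T^b$ is $b_k$, and $b_k,\dots,b_{p+1}$ lie in order on a root path. Its leaves are $b_1,\dots,b_p$ and possibly $b_{p+1}$.
- **(F2)** $V(G)$ is partitioned into ordered cliques $W_x$, for $x\in V(\Gamma)$, with $x$ first in $W_x$. We have $W_x=\{x\}$ unless $x$ is on some $Q_i$. If $xy\in E(\Gamma)$, the neighbours in $W_y$ of each vertex of $W_x$ form a nonempty prefix. There are no other edges between the cliques.
- **(F3)** For $i\le p$, $W_{a_i}$ is complete to $W_x$ for every $\Gamma$-neighbour $x$ of $a_i$ in $T^a$. For $i>p$, the neighbours of each vertex of $W_{a_i}$ among the proper ancestors of $a_i$ form a root path. The same holds in $T^b$, with the cases $i\le p$ and $i>p$ exchanged.
- **(F4)** For $1\le i<j\le k$, exactly one of $a_ia_j$ and $b_ib_j$ is an edge of $\Gamma$.

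**Lemma 8.** *Such a graph $G$ has a tree system, and one can be found from $G$ and $\ell$ in polynomial time.*

*Proof. Existence.* Obtain $T_1$ from $T^a$ by deleting $a_{p+1},\dots,a_k$ and replacing each remaining $a_i$ by a path through $W_{a_i}$. Attach the children of $a_i$ to the last vertex of that path. Let the spine end at the last vertex of $W_{a_p}$. Obtain $T_2$ from $T^b$ symmetrically.

For $i>p$, form a ladder whose source is the union of the $W_x$ over the proper ancestors $x$ of $a_i$. Its other layers are the $h$ cliques along $Q_i$, so its target is $W_{b_i}$. For $i\le p$, form the symmetric ladder with target $W_{a_i}$. By (F2) and (F3) these are ladders, and together with the ancestor graphs they form $G$. Every foot and every visible set is a union of cliques $W_x$, which gives (T1).

Suppose (T2) fails for a branch of $T_1$; the other case is symmetric. Then there are $j,j'>p$ such that the sources of ladders $j$ and $j'$ meet this branch, while some foot or visible set contains $b_j$ but not $b_{j'}$.

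There is then $i\le p$ with $b_i$ adjacent to $b_j$ but not to $b_{j'}$. For a visible set of ladder $i$, this follows from (F3). For a foot, take a leaf $b_i$ below the corresponding branch. By (F4), $a_i$ is adjacent to $a_{j'}$ but not to $a_j$. But $a_j$ and $a_{j'}$ lie below the same branch, so they have the same ancestors on the spine. This is a contradiction.

*Algorithm.* The definition of a tree system can be checked in polynomial time. It therefore suffices to generate polynomially many candidates, one of which is valid.

Try every vertex as $a_0$. For the correct choice, $V^a=\bigcup_{x\in T^a}W_x$ equals $N[a_0]$, and $V^b=\bigcup_{x\in T^b}W_x$ consists of the vertices at distance at least $h$ from $a_0$. For $2\le d\le h-1$, the components at distance $d$ are the $d$th cliques along the paths $Q_i$. Since $h\ge3$, these components and their neighbourhoods identify all cliques along all the $Q_i$. Sorting by degree recovers their orders up to twins.

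The set $\{a_1,\dots,a_p\}$ is a clique whose complement in $\{a_1,\dots,a_k\}$ is stable. One such partition can be found by split-graph recognition, and any other differs from it by at most one vertex in each direction. Try them all. The correct partition determines $V(T_1)$ and $V(T_2)$.

In $G[V^a]$, the closed neighbourhood of a vertex of $T_1$ contains those of its descendants. Order $V(T_1)$ by decreasing degree in $G[V^a]$, and take the earlier neighbours of each vertex as its proper ancestors. This recovers $T_1$ up to permuting twins of $G[V^a]$. Recover $T_2$ in the same way. Each source is the neighbourhood, in its tree, of the next layer of its ladder. Finally, try all pairs of root paths as spines.

To see that some candidate is valid, extend each original spine to include all tree vertices that are twins of its last vertex in $G[V^a]$ or $G[V^b]$ respectively. This preserves (T1) and (T2), because branches only shrink or split, and every new foot contains the old spine. All spines, sources, visible sets, branches and feet are now unions of these twin classes. So permuting the twins within the trees preserves the tree system. ∎

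### Proof of Theorem 1

If $G$ is chordal or $\ell$ is even, then $G$ has no odd hole. It has no odd antihole either, since $\overline{C_5}=C_5$ and longer antiholes contain a $4$-hole. So $G$ is perfect [3] and can be optimally coloured in polynomial time [7]. Finding any hole determines $\ell$, so we may assume that $\ell\ge7$ is odd and known.

Decompose $G$ by clique cutsets into at most $n$ induced subgraphs without clique cutsets [12]. Their optimal colourings combine into an optimal colouring of $G$, and each has fractional chromatic number at most $\chi_f(G)$. Deleting a universal vertex lowers both $\chi$ and $\chi_f$ by one and creates no clique cutset. We may thus assume that $G$ has neither a clique cutset nor a universal vertex.

If $G$ is a ring, which can be tested in polynomial time [1], the proof of Theorem 3 gives both assertions. Otherwise Lemma 8 gives a tree system, and Proposition 7 gives $\chi(G)\le\lceil\chi_f(G)\rceil$. The reverse inequality always holds. To find an optimal colouring, run the construction of Proposition 7 for $r=1,\dots,n$ and keep the first proper colouring produced. ∎

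## 6. Sharpness and open cases

**Hyperholes do not suffice in Theorem 1, even under homomorphisms.** Let $\ell=2h+1\ge7$. Join a vertex $a$ to the vertices of a triangle $\Delta$ by three paths of length $h$, disjoint except at $a$. Add a twin to each vertex at distance $h-2,h-4,\dots$ from $a$, including $a$ itself if $h$ is even. The resulting graph $G$ is $\ell$-holed and has $\omega(G)=3$. The graph $G-\Delta$ is $3$-colourable, but every such colouring gives the three neighbours of $\Delta$ the same colour. Hence $\chi(G)\ge4$.

Suppose a $k$-hyperhole $H$ with $\chi(H)\ge4$ maps to $G$. Then $\omega(H)\le3$, so the formula in Section 3 shows that $k$ is odd and $2|V(H)|\ge3k-1$. Thus all but at most one of the unions of two consecutive cliques of $H$ are triangles. Since $\Delta$ meets no other triangle of $G$, the image of $H$ lies in $\Delta$ or in $G-\Delta$. Both are $3$-colourable, a contradiction.

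**Induced hyperholes do not suffice in Theorem 2.** Take a $7$-hyperhole with cliques of size two, and add a vertex $z$ complete to five consecutive cliques. This is a normal Helly circular-arc graph whose holes have lengths five and seven. Its clique number is five, and its induced hyperholes are $5$-colourable. Counting $z$ twice gives total weight $16$, while every stable set has weight at most three. So $\chi\ge6$.

**Theorem 1 fails for $\ell=4$.** The join of two copies of $\overline{C_7}$ is $4$-holed, with $\chi=8$ and $\chi_f=7$.

The only hole length left undecided is therefore $\ell=5$. I also leave open whether Theorem 2 holds for all even-hole-free circular-arc graphs.

## References

1. V. Boncompagni, I. Penev, K. Vušković, Clique-cutsets beyond chordal graphs, *J. Graph Theory* 91 (2019), 192–246.
2. X. Chen, Z. Hu, W. Zang, Perfect circular arc coloring, *J. Comb. Optim.* 9 (2005), 267–280.
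3. M. Chudnovsky, N. Robertson, P. Seymour, R. Thomas, The strong perfect graph theorem, *Ann. of Math.* 164 (2006), 51–229.
4. L. Cook, J. Horsfield, M. Preissmann, C. Robin, P. Seymour, N. L. D. Sintiari, N. Trotignon, K. Vušković, Graphs with all holes the same length, *J. Combin. Theory Ser. B* 168 (2024); arXiv:2110.09970.
5. F. Eisenbrand, M. Niemeier, Coloring fuzzy circular interval graphs, *European J. Combin.* 33 (2012).
6. M. R. Garey, D. S. Johnson, G. L. Miller, C. H. Papadimitriou, The complexity of coloring circular arcs and chords, *SIAM J. Algebraic Discrete Methods* 1 (1980), 216–227.
7. M. Grötschel, L. Lovász, A. Schrijver, Polynomial algorithms for perfect graphs, *Ann. Discrete Math.* 21 (1984), 325–356.
8. F. Maffray, I. Penev, K. Vušković, Coloring rings, *J. Graph Theory* 96 (2021), 642–683; arXiv:1907.11905.
9. T. Niessen, J. Kind, The round-up property of the fractional chromatic number for proper circular arc graphs, *J. Graph Theory* 33 (2000), 256–267.
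10. J. B. Orlin, M. A. Bonuccelli, D. P. Bovet, An $O(n^2)$ algorithm for coloring proper circular arc graphs, *SIAM J. Algebraic Discrete Methods* 2 (1981), 88–93.
11. R. Tao, List colouring of circular-arc graphs, arXiv:2611.20947.
12. R. E. Tarjan, Decomposition by clique separators, *Discrete Math.* 55 (1985), 221–232.
13. Y. Wang, R. Wu, An optimal $\chi$-bound for odd $\ell$-holed graphs, arXiv:2508.07034.
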